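\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\rd}{\mathrm{d}}
\newcommand{\dU}{\delta_{\mathrm U}}
\newcommand{\dM}{\delta_{\mathrm{ML}}}

\title{Dominance under the uniform prior on a ball\\ of radius proportional to the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a $p$-variate normal mean is restricted to a ball of radius $m$, the maximum likelihood estimator is inadmissible under quadratic loss. Specific Bayes estimators have been known to dominate it for $m$ of order at most $\sqrt p$. We prove that the Bayes estimator under the uniform prior dominates it whenever $p\ge5$ and $m\le(p-3)/2$. As $p\to\infty$, the sharp limit for the radius is $c_*p$ with $c_*\approx0.82$, and no other spherically symmetric unimodal prior goes further. We also prove that the order $p$ is optimal among all Bayes estimators that shrink the observation.
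\end{abstract}

\section{Introduction}
Consider the bounded normal mean model
\begin{equation}
X\sim\mathcal N_p(\theta,I_p),\qquad \theta\in B=\{\theta\in\mathbb R^p:\|\theta\|\le m\},
\end{equation}
where $p\ge2$ and $m>0$ are known. The risk of an estimator $\delta$ is $R(\theta,\delta)=E\|\delta(X)-\theta\|^2$. The maximum likelihood estimator is the projection onto $B$,
\begin{equation}
\dM(x)=\min(\|x\|,m)\,\frac{x}{\|x\|}.
\end{equation}
We write $\delta_\pi$ for the posterior mean under a prior $\pi$ on $B$. It is the unique Bayes estimator and hence admissible. The uniform prior gives
\begin{equation}
\dU(x)=\frac{\int_B\theta\exp(-\|x-\theta\|^2/2)\,\rd\theta}{\int_B\exp(-\|x-\theta\|^2/2)\,\rd\theta}.
\end{equation}

Hartigan (2004) proved that $\dU$ dominates $X$ for all $m$ and $p$. The estimator $\dM$ is a harder benchmark. It is inadmissible (Charras and van Eeden, 1991), and general theory guarantees that some Bayes estimator dominates it, but the theory does not identify the prior. For $p=1$, see Casella and Strawderman (1981) and Gatsonis, MacGibbon and Strawderman (1987).

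For general $p$, Marchand and Perron (2001) constructed improvements on $\dM$ for every radius, which in general are not Bayes. Among Bayes estimators, they showed that $\dU$ dominates $\dM$ for sufficiently small $m$, and that the uniform prior on the boundary of $B$ gives an improvement for $m\le\sqrt p$. Fourdrinier and Marchand (2010) found that the exact limit for the boundary prior is asymptotic to $\sqrt{2p}$. See Marchand and Strawderman (2004) for a review and Kortbi and Marchand (2012) for the case of unknown variance. To our knowledge, no specific Bayes estimator has been shown to dominate $\dM$ beyond $m=O(\sqrt p)$, and the range of radii in which $\dU$ does so has remained undetermined.

We show that this range is linear in the dimension.

\begin{theorem}\label{thm:main}
If $p\ge5$ and $m\le(p-3)/2$, then $R(\theta,\dU)<R(\theta,\dM)$ for every $\theta\in B$.
\end{theorem}

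The next result gives the sharp constant. Call a prior \emph{unimodal} if it has a density on $B$ that is a nonincreasing function of $\|\theta\|$. Let $Z$ be standard normal, with density $\phi$ and distribution function $\Phi$, and put
\begin{equation}\label{Hinf}
\begin{split}
K(w)&=\frac{\phi(w)}{1-\Phi(w)}-w,\\
H_\infty(k)&=E\bigl[\{\min(Z+k,k/2)\}^2\bigr]-E\bigl[K(Z+k)^2\bigr].
\end{split}
\end{equation}
By Lemma \ref{lem:root} below, $H_\infty$ has exactly one zero $k_*$ in $[0,\infty)$. Let $c_*=1/k_*$. Numerical integration gives $k_*\approx1.22$ and $c_*\approx0.82$; the proofs do not use these two values.

\begin{theorem}\label{thm:sharp}
Fix $\epsilon\in(0,c_*)$. The following hold for all sufficiently large $p$.
\begin{enumerate}
\item For every $m\le(c_*-\epsilon)p$, the estimator $\dU$ dominates $\dM$.
\item For every $m\ge(c_*+\epsilon)p$, no Bayes estimator under a unimodal prior dominates $\dM$.
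\end{enumerate}
\end{theorem}

The estimator $\dU$ shrinks, in the sense that $\|\dU(x)\|\le\|x\|$ for all $x$. No prior with this property, symmetric or not, reaches a radius of larger order.

\begin{theorem}\label{thm:all}
There is an absolute constant $C$ with the following property. If $m\ge Cp$ and a Bayes estimator $\delta_\pi$ dominates $\dM$, then $\|\delta_\pi(x)\|>\|x\|$ for some $x$.
\end{theorem}

Thus the largest radius at which a Bayes shrinkage estimator can dominate $\dM$ has exact order $p$. We do not compute $C$, and we do not exhibit a dominating prior for radii beyond the range of $\dU$.

The proofs use the conditional risk decomposition of Marchand and Perron (2001) and the boundary integrals of Hartigan (2004). As in Fourdrinier and Marchand (2010), we combine the unbiased risk estimate of Stein (1981) with the sign change argument of Karlin (1957). What allows large radii is a Riccati equation for $\dU$, which bounds its distance from the boundary Bayes estimator uniformly in $m$ and $p$.

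Section \ref{sec:sure} derives this equation and the unbiased estimate of the risk difference. Section \ref{sec:unimodal} reduces dominance under unimodal priors to one inequality on the boundary of $B$, stated as Theorem \ref{thm:criterion}. Section \ref{sec:main} verifies that inequality for $m\le(p-3)/2$. Section \ref{sec:limit} treats large radii. The lemmas are proved in the appendices.

\section{Bayes estimators and the unbiased estimate of the risk difference}\label{sec:sure}
Write $r=\|x\|$, and use $r$ for $\|X\|$ inside expectations. Let $E_\lambda$ denote expectation when $\|\theta\|=\lambda$. For $U$ uniform on the unit sphere, put
\[
L(t)=E[e^{tU_1}],\qquad \rho(t)=\frac{L'(t)}{L(t)}=\frac{I_{p/2}(t)}{I_{p/2-1}(t)},\qquad \nu=\frac{p-1}{2}.
\]
Then $0<\rho<1$ on $(0,\infty)$. Since $L''+2\nu L'/t=L$, we have
\begin{equation}\label{rho.ode}
\rho'=1-\rho^2-2\nu\rho/t .
\end{equation}
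We need some bounds on $\rho$ of the type given by Amos (1974).

\begin{lemma}\label{lem:bessel}
Let $A(t)=t\{1-\rho(t)\}$ and $Q(t)=t/\rho(t)-t$. For $t>0$, the following hold.
\begin{enumerate}
\item $\rho'>0$, $\rho\le t/p$ and $2\nu\rho/(1+\rho)<A<p/2$.
\item $A>\nu+t-\sqrt{\nu^2+t^2}\ge\nu-\nu^2/(2t)$.
\item $A<\nu$ if $p\ge4$.
\item $Q'<0$.
\end{enumerate}
\end{lemma}
The proof is in Appendix \ref{app:bessel}.

Under $E_\lambda$, the density of $r$ is
\begin{equation}\label{density}
f_\lambda(r)\propto r^{p-1}e^{-r^2/2}L(\lambda r),
\end{equation}
and the conditional mean of $\theta^\top X/r$ given $r$ is $\lambda\rho(\lambda r)$. Hence an estimator $\delta=\psi(r)x/r$ has risk
\begin{equation}\label{cond.risk}
R(\theta,\delta)=E_\lambda\bigl[\{\psi(r)-\lambda\rho(\lambda r)\}^2\bigr]+\lambda^2-E_\lambda\bigl[\lambda^2\rho(\lambda r)^2\bigr].
\end{equation}
A spherically symmetric prior under which $\|\theta\|$ has law $\Pi$ gives $\delta_\pi=g_\pi(r)x/r$, where
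\begin{equation}\label{gpi}
g_\pi(r)=\frac{\int\lambda\rho(\lambda r)\,L(\lambda r)e^{-\lambda^2/2}\,\Pi(\rd\lambda)}{\int L(\lambda r)e^{-\lambda^2/2}\,\Pi(\rd\lambda)}.
\end{equation}
Let $g(r)$ be this function for the uniform prior on $B$. For the uniform prior on the boundary it is $h(r)=m\rho(mr)$. Since $\lambda\rho(\lambda r)$ increases in $\lambda$, we have $0<g<h<m$. Throughout, we use
\begin{equation}\label{notation}
\gamma=r-g,\qquad \eta=h-g,\qquad s=r-h,\qquad a=m-h,\qquad \kappa=\frac{p-1}{r}.
\end{equation}
Thus $\gamma=\eta+s$, $s=r-m+a$ and $a=A(mr)/r$.

\begin{lemma}\label{lem:riccati}
For $r>0$, we have $\gamma>0$, $0<\gamma'<1$ and
\begin{equation}\label{riccati}
\gamma'=\gamma\Bigl(\gamma-r+\frac{m}{\rho(mr)}-\kappa\Bigr)
=\gamma\Bigl(\eta+\frac{m\rho'(mr)}{\rho(mr)}\Bigr).
\end{equation}
In particular,
\begin{equation}\label{key}
\eta(\eta+s)=\eta\gamma<\gamma'<1 .
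\end{equation}
\end{lemma}
The proof is in Appendix \ref{app:riccati}. Inequality \eqref{key} is a multivariate counterpart of the bound of Birnbaum (1942) on Mills' ratio.

By Stein's identity, the risk of a Lipschitz estimator $x-\xi(r)x/r$ is the expectation of $p+\xi^2-2\xi'-2\kappa\xi$. Take $\xi=\max(r-m,0)$ for $\dM$ and $\xi=\gamma$ for $\dU$. Eliminating $\gamma'$ by \eqref{riccati}, we obtain
\[
R(\theta,\dM)-R(\theta,\dU)=E_\lambda[D(r)],
\]
where, with $b(r)=m/\rho(mr)-m>0$,
\begin{equation}\label{D}
D(r)=\begin{cases}
\gamma^2+2\gamma(m-r+b), & r<m,\\
(m-g)^2+2b\gamma+2\kappa m-2p, & r>m.
\end{cases}
\end{equation}

\section{Dominance under unimodal priors}\label{sec:unimodal}
Let $H=H(m,p)$ be the value of $R(\theta,\dM)-R(\theta,\dU)$ at $\|\theta\|=m$, and write $f=f_m$. By \eqref{cond.risk},
\begin{equation}\label{H}
H=\int_0^m(s^2-\eta^2)f\,\rd r+\int_m^\infty(a^2-\eta^2)f\,\rd r .
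\end{equation}
The sign of this number decides the question for the whole class of unimodal priors.

\begin{theorem}\label{thm:criterion}
For every $p\ge2$ and $m>0$, the following are equivalent.
\begin{enumerate}
\item[(i)] $H\ge0$.
\item[(ii)] $\dU$ dominates $\dM$.
\item[(iii)] The Bayes estimator under some unimodal prior dominates $\dM$.
\end{enumerate}
When they hold, $R(\theta,\dU)<R(\theta,\dM)$ for all $\|\theta\|<m$.
\end{theorem}

\begin{proof}
Assume (i) and let $\lambda<m$. By \eqref{D}, $D>0$ on $(0,m)$. By Lemma \ref{lem:D} below, $D$ is strictly decreasing on $(m,\infty)$. If $D$ is never negative, then $E_\lambda[D]>0$. Otherwise there is $r_0\ge m$ such that, almost everywhere, $D>0$ for $r<r_0$ and $D<0$ for $r>r_0$. The ratio $\ell=f_\lambda/f_m$ is strictly decreasing, because its logarithmic derivative is $\lambda\rho(\lambda r)-m\rho(mr)<0$. Therefore
\[
E_\lambda[D]-\ell(r_0)H=E_m\bigl[\{\ell(r)-\ell(r_0)\}D(r)\bigr]>0 .
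\]
This proves (ii) and the last assertion. Clearly (ii) implies (iii).

Now let $\pi$ be unimodal. In \eqref{gpi}, the weight for $\pi$ is the weight for the uniform prior multiplied by a nonincreasing function of $\lambda$, whereas $\lambda\rho(\lambda r)$ is increasing in $\lambda$. Chebyshev's covariance inequality gives $g_\pi\le g<h$. By \eqref{cond.risk}, $R(\theta,\delta_\pi)\ge R(\theta,\dU)$ when $\|\theta\|=m$. Hence (iii) implies (i).
\end{proof}

The argument relied on the following property of the unbiased estimate.

\begin{lemma}\label{lem:D}
The function $D$ in \eqref{D} is strictly decreasing on $(m,\infty)$.
\end{lemma}
The proof is in Appendix \ref{app:D}.

\section{Dominance under the uniform prior (Proof of Theorem \ref{thm:main})}\label{sec:main}
By Theorem \ref{thm:criterion}, it suffices to prove $H>0$. We use Lemmas \ref{lem:outside} and \ref{lem:inside}, which are stated at the end of this section.

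\medskip
\noindent[\textbf{Case $m^2\le p/2$}]
For $r\le m$, Part 1 of Lemma \ref{lem:bessel} gives $h\le m^2r/p\le r/2$. Hence $s\ge h>\eta>0$.

Let $r>m$. If $\rho(mr)\le1/2$, Lemma \ref{lem:outside} with $c=1$ gives $\eta<a$. If $\rho(mr)>1/2$, then $A(mr)>(p-1)/3$ by Part 1 of Lemma \ref{lem:bessel}. For $p\ge5$ it follows that
\[
2a^2+a(r-m)=2a^2-ma+A(mr)\ge A(mr)-\frac{m^2}{8}>\frac{p-1}{3}-\frac{p}{16}>1,
\]
and Lemma \ref{lem:outside} again gives $\eta<a$. Both integrands in \eqref{H} are therefore positive.

\medskip
\noindent[\textbf{Case $m^2>p/2$}]
Since $m\le(p-3)/2=\nu-1$ and $p\ge5$, this case occurs only for $p\ge7$. Thus $\nu\ge3$ and $m>\sqrt{7/2}>1.87$.

We first show that
\begin{equation}\label{a.lower}
a\ge m/r\qquad\text{for }r\ge m .
\end{equation}
The bound $\nu+t-\sqrt{\nu^2+t^2}$ in Part 2 of Lemma \ref{lem:bessel} increases in $t$. So it is enough to check that $\nu+m^2-\sqrt{\nu^2+m^4}\ge m$, which is equivalent to
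\[
2\nu(m-1)\ge2m^2-m .
\]
For $m\ge2$, this follows from $\nu\ge m+1$. For $3/2\le m\le2$, it follows from $\nu\ge3$ and $(2m-3)(m-2)\le0$. This proves \eqref{a.lower}.

Let $r\ge m$ and $z=m/r\in(0,1]$. By \eqref{a.lower} and $3m/4>7/5$,
\[
\frac{21}{16}a^2+\frac34a(r-m)\ge\frac{21}{16}z^2+\frac75(1-z)\ge\frac{77}{75}>1 .
\]
Lemma \ref{lem:outside} with $c=3/4$ gives $\eta<3a/4$. Hence
\begin{equation}\label{gain}
a^2-\eta^2>\frac7{16}\Bigl(\frac mr\Bigr)^2\qquad\text{for }r\ge m .
\end{equation}
By \eqref{density} and Part 3 of Lemma \ref{lem:bessel},
\begin{equation}\label{score}
\frac{f'}{f}=\kappa-s=\frac{2\nu-A(mr)}{r}-(r-m)\ge\frac\nu r-(r-m).
\end{equation}
Thus $f(m+t)\ge f(m)(1+t/m)^\nu e^{-t^2/2}$ for $t\ge0$. We have $\nu-2\ge1$ and $(\nu-2)/m\ge(\nu-2)/(\nu-1)\ge1/2$. So \eqref{gain} and Bernoulli's inequality give
\begin{align*}
\int_m^\infty(a^2-\eta^2)f\,\rd r
&\ge\frac7{16}f(m)\int_0^\infty\Bigl(1+\frac tm\Bigr)^{\nu-2}e^{-t^2/2}\,\rd t\\
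&\ge\frac7{16}\Bigl(\sqrt{\frac\pi2}+\frac12\Bigr)f(m)>\frac{49}{64}f(m).
\end{align*}
Together with Lemma \ref{lem:inside}, this yields $H>(49/64-2/3)f(m)>0$. \qed

\medskip
Here are the two estimates that were used. Both follow from \eqref{key}.

\begin{lemma}\label{lem:outside}
Let $r\ge m$ and $c>0$. Then $\eta<ca$ if either
\[
\rho(mr)\le\frac{c}{1+c}\qquad\text{or}\qquad c(1+c)a^2+ca(r-m)\ge1 .
\]
\end{lemma}

\begin{lemma}\label{lem:inside}
If $m\le\nu$, then $\int_0^m(s^2-\eta^2)f\,\rd r\ge-\frac23f(m)$.
\end{lemma}
Their proofs are in Appendix \ref{app:inout}.

\section{The limiting radius (Proofs of Theorems \ref{thm:sharp} and \ref{thm:all})}\label{sec:limit}
Put $T=\|X\|-m$ with $\|\theta\|=m$. We use Lemmas \ref{lem:limit} and \ref{lem:root}, which are stated at the end of this section.

\medskip
\noindent[\textbf{Theorem \ref{thm:sharp}}]
Suppose that Part 1 fails along a sequence with $p\to\infty$. Theorem \ref{thm:main} forces $m>(p-3)/2$. Along a subsequence, therefore, $m\to\infty$ and $p/m\to k$ with $k_*<k\le2$. By Lemmas \ref{lem:limit} and \ref{lem:root}, $H\to H_\infty(k)>0$. This contradicts Theorem \ref{thm:criterion}.

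If Part 2 fails along a sequence with $p\to\infty$, then a subsequence has $m\to\infty$ and $p/m\to k\in[0,k_*)$. Now $H\to H_\infty(k)<0$, which again contradicts Theorem \ref{thm:criterion}. \qed

\medskip
\noindent[\textbf{Theorem \ref{thm:all}}]
Suppose that there is no such $C$. Then there is a sequence of triples $(p,m,\pi)$ with $m/p\to\infty$ such that $\delta_\pi$ dominates $\dM$ and $\|\delta_\pi(x)\|\le\|x\|$ for all $x$. Lemma \ref{lem:limit} applies with $k=0$.

Average the risk inequality over $\theta$ uniform on the boundary of $B$. Under this mixture, $X=rU$, where $r$ has density $f$ and $U$ is uniform on the unit sphere and independent of $r$. Moreover $E[\theta\mid X]=h(r)U$. Subtracting the Bayes risk from both sides gives
\[
E\|\delta_\pi(rU)-h(r)U\|^2\le E_m\bigl[\{\min(r,m)-h(r)\}^2\bigr].
\]
Hence there is a unit vector $u$ such that
\begin{equation}\label{ray}
E_m\bigl[\{u^\top\delta_\pi(ru)-h(r)\}^2\bigr]\le E_m\bigl[\{\min(r,m)-h(r)\}^2\bigr].
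\end{equation}
Define
\[
y(t)=m-u^\top\delta_\pi\bigl((m+t)u\bigr),\qquad t_-=\max(-t,0).
\]
Since $\delta_\pi$ takes values in $B$ and shrinks, $y(t)\ge t_-$ for $t\ge-m$. Writing $\|\cdot\|_2$ for the $L^2$ norm under $E_m$, \eqref{ray} says that $\|y(T)-a\|_2\le\|T_--a\|_2$. By Lemma \ref{lem:limit}, $\|a\|_2\to0$ and $\|T_-\|_2$ is bounded. Therefore
\begin{equation}\label{L2}
\|y(T)-T_-\|_2^2\le\|y(T)\|_2^2-\|T_-\|_2^2\le\bigl(\|T_-\|_2+2\|a\|_2\bigr)^2-\|T_-\|_2^2\to0 .
\end{equation}

Let $v(\theta)=m-u^\top\theta\ge0$ and
\[
\Lambda(t)=\int e^{-tv(\theta)}\exp\bigl(m\,u^\top\theta-\|\theta\|^2/2\bigr)\,\pi(\rd\theta).
\]
Then $y=-\Lambda'/\Lambda$, so $y$ is nonincreasing. If $y(t)\ge t_-+2\epsilon$ along a subsequence for some fixed $t$ and $\epsilon>0$, then $y(T)-T_-\ge\epsilon$ on the event $t-\epsilon\le T\le t$. This event has a positive limiting probability, contrary to \eqref{L2}. Hence $y(t)\to t_-$ for every fixed $t$.

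By the Cauchy--Schwarz inequality, $\Lambda'(-1)^2\le\Lambda'(-2)\Lambda'(0)$. Also $\Lambda(0)\le\Lambda(-1)$, and
\[
\frac{\Lambda(-2)}{\Lambda(-1)}=\exp\int_{-2}^{-1}y(t)\,\rd t\le e^{y(-2)} .
\]
It follows that
\[
y(-1)^2\le y(0)\,y(-2)\,e^{y(-2)} .
\]
The left side tends to $1$ and the right side tends to $0$, a contradiction. \qed

\medskip
It remains to record the two limiting facts.

\begin{lemma}\label{lem:limit}
Suppose that $m\to\infty$ and $p/m\to k\in[0,\infty)$. Then, under $E_m$, the following hold.
\begin{enumerate}
\item $T$ converges in distribution to $Z+k/2$, and $E[T^4]$ is bounded.
\item $a(m+T)\to k/2$ in $L^2$.
\item $H\to H_\infty(k)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:root}
There is $k_*>1$ such that $H_\infty<0$ on $[0,k_*)$ and $H_\infty>0$ on $(k_*,\infty)$.
\end{lemma}
Their proofs are in Appendices \ref{app:limit} and \ref{app:root}.

\appendix
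\section{Proof of Lemma \ref{lem:bessel}}\label{app:bessel}
[Part 1] The derivative $\rho'(t)$ is the variance of $U_1$ under exponential tilting, so it is positive. Write $L(t)=\sum_jc_jt^{2j}$, where $c_j=1/\{4^jj!\,(p/2)_j\}$. Then
\[
\frac{\rho(t)}t=\frac{\sum_j(p+2j)^{-1}c_jt^{2j}}{\sum_jc_jt^{2j}} .
\]
This is the mean of a decreasing sequence under weights with monotone likelihood ratio in $t$, so it decreases from $1/p$. Hence $\rho\le t/p$ and $\rho'\le\rho/t$. By \eqref{rho.ode},
\begin{equation}\label{twosided}
2\nu\rho/t<1-\rho^2\le p\rho/t .
\end{equation}
Multiplying by $t/(1+\rho)$ gives the bounds on $A$.

\smallskip
\noindent[Part 2] Solving the first inequality in \eqref{twosided} for $t\rho$ gives $t\rho<\sqrt{\nu^2+t^2}-\nu$. Then use $\sqrt{\nu^2+t^2}\le t+\nu^2/(2t)$.

\smallskip
\noindent[Part 3] By \eqref{rho.ode},
\[
tA'=A^2-(2t+2\nu-1)A+2\nu t .
\]
At a point where $A=\nu$, the right side equals $\nu-\nu^2$, which is negative for $p\ge4$. Since $A(0)=0$, the function $A$ never reaches $\nu$.

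\smallskip
\noindent[Part 4] By \eqref{rho.ode},
\[
tQ'=2\nu t+pQ-2tQ-Q^2 .
\]
Differentiating shows that $tQ''=2(\nu-Q)$ at any zero of $Q'$. By Part 1, $Q=A/\rho>2\nu/(1+\rho)>\nu$. Hence $Q''<0$ at every zero of $Q'$. On the other hand, $t/\rho(t)$ is smooth and even, so $Q'(0)=-1$, and at a first zero of $Q'$ we would have $Q''\ge0$. Thus $Q'$ has no zero.

\section{Proof of Lemma \ref{lem:riccati}}\label{app:riccati}
Let $\phi_p$ be the standard normal density on $\mathbb R^p$, and put
\[
M(r)=\int_B\phi_p(x-\theta)\,\rd\theta,\qquad S(r)=\int_{\partial B}\phi_p(x-\theta)\,\rd\sigma(\theta),
\]
where $\sigma$ is surface measure. Since $\dU=x+\nabla\log M$, we have $\gamma=-M'/M$. Let $n=\theta/m$ be the outer normal, and write $\rho=\rho(mr)$. The divergence theorem gives
\begin{align*}
\nabla M&=-\int_{\partial B}n\,\phi_p(x-\theta)\,\rd\sigma=-S\rho\,\frac xr,\\
\Delta M&=\int_{\partial B}(x-\theta)^\top n\,\phi_p(x-\theta)\,\rd\sigma=S(r\rho-m).
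\end{align*}
Thus $\gamma=S\rho/M>0$ and $\Delta M/M=\gamma(r-m/\rho)$. Since $M$ is radial, we also have $\Delta M/M=\gamma^2-\gamma'-\kappa\gamma$. Comparing the two expressions proves the first equality in \eqref{riccati}. The second follows from $m/\rho-\kappa=h+m\rho'/\rho$, which is \eqref{rho.ode}. As $\eta>0$ and $\rho'>0$, we get $\gamma'>\gamma\eta>0$. Finally, $1-\gamma'=g'$ is the posterior variance of $\theta^\top x/r$, which is positive.

\section{Proof of Lemma \ref{lem:D}}\label{app:D}
Let $r>m$. By \eqref{D},
\[
\tfrac12D'=-(m-g)g'+b'\gamma+b\gamma'-\kappa m/r .
\]
Here $m-g>0$, $g'>0$, $b>0$, $b'<0$, $\gamma'<1$ and $\gamma>r-h$. Hence
\[
\tfrac12D'<b'(r-h)+b-\kappa m/r .
\]
Since $b=Q(mr)/r$, we have $b'=\{mQ'(mr)-b\}/r$. Also $bh=ma$. The right side therefore equals
\[
mQ'(mr)\Bigl(1-\frac hr\Bigr)+\frac mr(a-\kappa).
\]
The first term is negative by Part 4 of Lemma \ref{lem:bessel} and $h<m<r$. The second is negative because $ra=A(mr)<p/2\le p-1=r\kappa$.

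\section{Proofs of Lemmas \ref{lem:outside} and \ref{lem:inside}}\label{app:inout}
[Lemma \ref{lem:outside}] Under the first condition,
\[
\eta<h=m\rho(mr)\le cm\{1-\rho(mr)\}=ca .
\]
The second condition says that $ca(ca+s)\ge1$, where $s=r-m+a>0$. By \eqref{key}, $\eta(\eta+s)<1$, and so $\eta<ca$.

\medskip
\noindent[Lemma \ref{lem:inside}] Let $\chi=\min(\gamma,2/3)$. Since $\gamma$ is strictly increasing, $\chi$ is differentiable except at one point at most. We claim that, on $(0,m)$,
\begin{equation}\label{certificate}
J:=s^2-\eta^2+\chi'+(\kappa-s)\chi\ge0 .
\end{equation}
Note that $s=\gamma-\eta$ and $s^2-\eta^2=\gamma^2-2\gamma\eta$. Where $\gamma<2/3$, \eqref{key} gives
\[
J=\gamma'-\gamma\eta+\kappa\gamma>0 .
\]
Where $\gamma>2/3$, we use $\eta<1/\gamma$ and $\kappa\ge2\nu/m\ge2$ to get
\begin{align*}
J&=\gamma^2-\frac23\gamma+\frac23\kappa-\eta\Bigl(2\gamma-\frac23\Bigr)
\ge\gamma^2-\frac23\gamma+\frac{2}{3\gamma}-\frac23\\
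&=\Bigl(\gamma-\frac23\Bigr)^2+\frac23\Bigl(\gamma+\frac1\gamma\Bigr)-\frac{10}9\ge\frac29 .
\end{align*}
This proves \eqref{certificate}. By \eqref{density}, $f'=(\kappa-s)f$, so \eqref{certificate} reads $(s^2-\eta^2)f\ge-(\chi f)'$. Integrating over $(0,m)$ and using $f(0)=0$ and $\chi(m)\le2/3$ proves the lemma.

\section{Proof of Lemma \ref{lem:limit}}\label{app:limit}
[Part 1] Take $\theta=me_1$. Let $Z$ be the first coordinate of $X-\theta$, and let $W=\|X-\theta\|^2\sim\chi^2_p$. From $(m+T)^2=m^2+2mZ+W$ and $\|X\|\ge X_1$, we obtain
\[
T=Z+\frac{W}{2m}-\frac{T^2}{2m},\qquad Z\le T\le Z+\frac W{2m}.
\]
The variable $W/(2m)$ tends to $k/2$ in $L^4$, since its mean is $p/(2m)$ and its fourth central moment is $3p(p+4)/(4m^4)$. Hence $E[T^4]$ is bounded, and $T-Z\to k/2$ in probability.

\smallskip
\noindent[Part 2] By Parts 1 and 2 of Lemma \ref{lem:bessel},
\[
\nu-\frac{\nu^2}{2mr}\le ra\le\frac p2 .
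\]
Thus $a(m+t)\to k/2$ locally uniformly in $t$. If $r\ge m/2$, then $a\le p/m$. If $r<m/2$, then $a<m<2|T|$. So
\begin{equation}\label{a.dom}
0<a(m+T)\le p/m+2|T|,
\end{equation}
and the convergence in $L^2$ follows from Part 1.

\smallskip
\noindent[Part 3] For $M$ as in Appendix \ref{app:riccati}, $M(m+t)$ is the probability that $\|X\|\le m$ when the mean has length $m+t$. Part 1, applied with $m+t$ in place of $m$, gives
\[
M(m+t)\to1-\Phi(t+k/2).
\]
The function $t\mapsto-\log M(m+t)$ has the increasing derivative $\gamma(m+t)$, so it is convex. Pointwise convergence of differentiable convex functions to a differentiable limit implies locally uniform convergence of their derivatives (Rockafellar, 1970, Theorem 25.7). Hence, locally uniformly in $t$,
\[
\eta(m+t)=\gamma(m+t)-t-a(m+t)\to K(t+k/2).
\]
By \eqref{H},
\[
H=E\bigl[\{\min(T,0)+a(m+T)\}^2-\eta(m+T)^2\bigr].
\]
By \eqref{key}, $0<\eta<1+|s|\le1+|T|+a$. Together with \eqref{a.dom} and Part 1, this shows that the integrand is uniformly integrable. Replacing $T$ by its limit $Z+k/2$ gives \eqref{Hinf}.

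\section{Proof of Lemma \ref{lem:root}}\label{app:root}
The first term of $H_\infty$ is
\[
G(k)=(1+k^2)\Phi(-k/2)-\frac{3k}2\phi(k/2)+\frac{k^2}4\Phi(k/2).
\]
It is convex on $[0,\infty)$, because
\[
G''(k)=2\Phi(-k/2)+\frac12\Phi(k/2)-\frac k4\phi(k/2)\ge\frac12-\frac{\phi(1)}2>0 .
\]
From the values of $\phi$ and $\Phi$ at $1/4$ and $1/2$,
\[
G(0)=\frac12,\qquad G(1/2)=0.2490\ldots,\qquad G(1)=0.2618\ldots .
\]

The normal hazard rate is convex, with derivative in $(0,1)$ (Sampford, 1953). Therefore $K$ is positive, decreasing and convex, and so is $K^2$. By Jensen's inequality,
\[
H_\infty(k)\le G(k)-K(k)^2 .
\]
We have $K(0)=\sqrt{2/\pi}$, $K'(0)=2/\pi-1$ and $K(1)=0.5251\ldots$. For $0\le k\le1/2$, the chord of $G$ and the tangent of $K^2$ at $0$ give
\[
G(k)\le\frac12-\frac k2<0.63-0.58k\le K(k)^2 .
\]
For $1/2\le k\le1$, we have $G(k)<0.27<K(1)^2\le K(k)^2$. Hence $H_\infty<0$ on $[0,1]$.

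Since $G$ is convex and $G(1)>G(1/2)$, it increases strictly to infinity on $[1,\infty)$. The term $E[K(Z+k)^2]$ is continuous and decreasing in $k$. Thus $H_\infty$ increases strictly to infinity on $[1,\infty)$ and has exactly one zero there.

\end{document}
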